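# Fourteen conjectural series of Z.-W. Sun for 1/π, proved with elliptic logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Hoeij, Tsai and Ye proved two families of Sun's conjectural series for $1/\pi$ and left nine series open. We prove all nine. We also prove Sun's three series with cubes of generalized central trinomial coefficients, and his two remaining series of type VII. In each case, explicit sections of an elliptic pencil turn the series into the integral of an exact differential.

## 1. Known and new results

Many of Sun's conjectural series [S1] have been proved by reducing their generating functions to modular forms [CWZ, RS, WY, Z]. Van Hoeij, Tsai and Ye [HTY, Theorem 1.1] proved twenty formulas by factoring the generating functions into two modular ${}_2F_1$'s. They left open [HTY, Conjecture 4.1] nine evaluations of

$$U(t;x,\lambda)=\sum_{n\ge0}\binom{2n}{n}(n+\lambda)t^n\sum_{k=0}^n\binom nk\binom{n+2k}{2k}\binom{2k}{k}x^{n-k},$$

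$$V(t;x,\lambda)=\sum_{n\ge0}\binom{2n}{n}(n+\lambda)t^n\sum_{k=0}^n\binom{2k}{k}^2\binom{2n-2k}{n-k}^2\binom nk^{-1}x^k .$$

Let $T_n(b,c)$ be the coefficient of $x^n$ in $(x^2+bx+c)^n$. Zudilin [Z] proved five of Sun's seven series involving $\binom{2n}{n}T_n^2$. The other two, and all three involving $T_n^3$, are listed as open in [S2]. Van Hoeij, van Straten and Zudilin [HSZ] found that hyperelliptic integrals occur here, and noted that the factorization method does not seem to extend. The recent note [C] settles a different entry of Sun's list. To my knowledge, none of the following identities has been proved before.

**Theorem 1.** *Conjecture 4.1 of [HTY] is true:*

$$\begin{aligned}
&\text{(U1)}&& U\big(\tfrac1{2160};-324,\tfrac{103}{357}\big)=\frac{30}{119\pi},\\
&\text{(U2)}&& U\big(\tfrac1{3645};486,0\big)=\frac{10}{3\pi},\\
&\text{(U3)}&& U\big(-\tfrac1{1728};-324,\tfrac16\big)=\frac{12\sqrt{375+120\sqrt{10}}}{75\pi},\\
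&\text{(U4)}&& U\big(-\tfrac1{160};-20,\tfrac14\big)=\frac{\sqrt{30}}{20\pi}\cdot\frac{5+\sqrt[3]{145+30\sqrt6}}{\sqrt[6]{145+30\sqrt6}},\\
&\text{(U5)}&& U\big(\tfrac1{27648};-2160,\tfrac{289}{1290}\big)=\frac{16\sqrt{15}}{215\pi},\\
&\text{(U6)}&& U\big(\tfrac1{276480};12096,\tfrac{49}{804}\big)=\frac{10\sqrt{15}}{67\pi},\\
&\text{(U7)}&& U\big(\tfrac2{135};-\tfrac{27}8,\tfrac5{24}\big)=\frac{5\sqrt6+4\sqrt{15}}{16\pi},\\
&\text{(V1)}&& V\big(\tfrac1{576};5,\tfrac5{28}\big)=\frac{9(2+\sqrt2)}{28\pi},\\
&\text{(V2)}&& V\big(\tfrac1{576};-\tfrac{25}{16},\tfrac{31}{182}\big)=\frac{189}{364\pi}.
\end{aligned}$$

**Theorem 2.** *With Sun's labels,*

$$\begin{aligned}
&\text{(VI1)}&& \sum_{n\ge0}\frac{66n+17}{(2^{11}3^3)^n}T_n(10,11^2)^3=\frac{540\sqrt2}{11\pi},\\
&\text{(VI2)}&& \sum_{n\ge0}\frac{126n+31}{(-80)^{3n}}T_n(22,21^2)^3=\frac{880\sqrt5}{21\pi},\\
&\text{(VI3)}&& \sum_{n\ge0}\frac{3990n+1147}{(-288)^{3n}}T_n(62,95^2)^3=\frac{432(94\sqrt2+195\sqrt{14})}{95\pi},\\
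&\text{(VII2)}&& \sum_{n\ge0}\frac{24n+5}{28^{2n}}\binom{2n}nT_n(4,9)^2=\frac{49(\sqrt3+\sqrt6)}{9\pi},\\
&\text{(VII7)}&& \sum_{n\ge0}\frac{2800512n+435257}{434^{2n}}\binom{2n}nT_n(73,576)^2=\frac{10406669}{2\sqrt6\,\pi}.
\end{aligned}$$

The main tool is the classical observation of Fuchs and Manin [M] that a Picard–Fuchs operator sends the elliptic logarithm of a section to an algebraic function. The constant $1/\pi$ comes from a Wronskian, a form of Legendre's relation; compare [W]. The sections were found with Shioda's height formula [Sh] as a guide, but the proofs use only their explicit equations.

## 2. Elliptic logarithms

### 2.1 Three pencils

Write $F={}_2F_1(\frac12,\frac12;1;\cdot)$. We use three pencils $y^2=G(X,s)$ with real parameters. Each comes with a function $f$, an operator $D=\partial_s\,p\,\partial_s+q$, and two marked points $s_0,s_*$.

**Pencil I.** Put $\sigma=as$, $\ell=1-\sigma$, $\Delta=\ell^3-Ks$ and $h=Ks/\ell^3$. Let

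$$G=\tfrac13\big(4X^3-(3\ell X-\Delta)^2\big),\qquad f=\ell^{-1}{}_2F_1(\tfrac13,\tfrac23;1;h),$$

$$p=\frac{s\Delta}{1+2\sigma},\quad q=-\frac{\ell\,\big(a(1-2\sigma-2\sigma^2)+2K/9\big)}{(1+2\sigma)^2},\quad s_0=0,\quad s_*=-\frac1{2a}.$$

**Pencil II.** Put $\ell=1$ and $h=1-(1-us)(1-vs)$. Let

$$G=X(X-h)(1-X),\quad f=F(h),\quad p=\frac{h(1-h)}{h'},\quad q=-\frac{h'}4,\quad s_0=0,\quad s_*=\frac{u+v}{2uv}.$$

**Pencil III.** Put $\ell=1$, $H=A^2-B^2>0$ and $h=(A^2-s^2)/H$. Let

$$G=(X-A^2)(X-B^2)(X-s^2),\qquad f=F(h),$$

$$p=\frac{(s^2-A^2)(s^2-B^2)}s,\quad q=s,\quad s_0=A,\quad s_*=0.$$

In the coordinates $(X/\ell^2,y/\ell^3)$ each curve depends only on $h$. It is the standard curve with a rational subgroup of order 3 in case I, and a Legendre curve in cases II and III. Up to a constant factor,

$$D\phi=\ell\left[\Big(\frac{h(1-h)}{h'}(\ell\phi)'\Big)'-\varepsilon h'\ell\phi\right],\tag{1}$$

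with $\varepsilon=\frac29,\frac14,\frac14$ respectively. This is the pullback of the classical hypergeometric Picard–Fuchs operator. So $D$ annihilates $f$ and all periods of $dX/y$. The only finite pole of $p$ or $q$ is $s_*$, a simple zero of $h'$.

All singular fibres are nodal. This includes the fibre at infinity, in the coordinates $(X/s^2,y/s^3)$.

Fix an interval $[s_-,s_+]$ of length $L$ and put $R=(s-s_-)(s_+-s)$. For I and II the interval is $[0,1]$. For III it contains $A$ in its interior. In all our applications:

- the fibre at $s_0$ is the only singular fibre over the interval;
- the fibre at $s_*$ is smooth, and $s_*\ne s_\pm$.

The discriminant vanishes at $s_0$ to order $j=1,2,2$ respectively. The residues of $dX/y$ at the node are $\pm\kappa$, with $\kappa=1,1,H^{-1/2}$. Hence the period lattice has a basis

$$\omega_1=2\pi i\kappa f,\qquad \omega_2=-j\kappa f\log h+(\text{holomorphic at }s_0).$$

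On the interval, away from $s_0$, put $\omega=\operatorname{Re}\omega_2>0$. The Wronskian $N=p(f'\omega_2-f\omega_2')$ is constant. Letting $s\to s_0$ gives

$$N=1\ \ \text{(I)},\qquad N=2\ \ \text{(II)},\qquad N=4\sqrt H\ \ \text{(III)}.$$

### 2.2 Sections and their invariants

A *section* is a point $P=(X,Y\sqrt R)$ with $X,Y\in\mathbb C(s)$ and $G(X,s)=RY^2$. For Pencil III we require that $X(A)$ be finite and $Y(A)\neq0$. The elliptic logarithm $\nu_P=\int_O^P dX/y$ is defined modulo periods.

We use two standard local facts. A section that avoids the node of a fibre has a branch of its logarithm holomorphic there. Every section has a positive multiple that avoids the node [Si, §VII.6].

**The numbers $\gamma_\pm$.** In the parameter $z=\sqrt{s-s_\pm}$ we have $P(-z)=-P(z)$. So some multiple $nP$ specializes to $O$, and its logarithm vanishing at $z=0$ is odd in $z$. Dividing by $n$ gives, near $s_\pm$,

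$$\nu_P=\sqrt R\,\phi_\pm(s)+(\text{a rational combination of periods}),\tag{2}$$

with a unique holomorphic $\phi_\pm$. Put $\gamma_\pm(P)=\phi_\pm(s_\pm)$. Expanding the integral gives

$$\gamma_\pm=\frac{2Y}{G_X}\Big|_{s_\pm}\ \text{ if $X(s_\pm)$ is a simple root of $G$},\qquad
\gamma_\pm=-\frac{2X}{RY}\Big|_{s_\pm}\ \text{ if }X(s_\pm)=\infty.\tag{3}$$

**The number $e$.** All sections listed below are finite at $s_*$ and have $Y(s_*)\ne0$. Put

$$e(P)=\frac{3\,dX/d\sigma+4X}{Y}\Big|_{\sigma=-1/2}\ \ \text{(I)},\qquad e(P)=\frac{X'}{Y}\Big|_{s_*}\ \ \text{(II, III)}.\tag{4}$$

**The number $m$.** For Pencil III put

$$m(P)=\frac{2HX'-2A(X-B^2)}{Y}\Big|_{s=A}.\tag{5}$$

**The number $w$.** On $(s_-,s_+)$ take $\sqrt R>0$ and an analytic branch of $\nu_P$. Put $\beta=\operatorname{Re}\nu_P/\omega$ and

$$w(P)=2\big(\beta(s_+)-\beta(s_-)\big).$$

The limit $\beta(s_\pm)$ is the coefficient of $\omega_2$ in (2). The number $w(P)$ does not depend on the branch.

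Both $\gamma_\pm$ and $w$ are additive for the group law. We extend $\nu,\gamma_\pm,e,m,w$ linearly to formal combinations $g=\sum c_jP_j$ with $c_j\in\mathbb C$.

### 2.3 Three lemmas

**Lemma 3.** *If $e(g)=0$, then $M_g:=\sqrt R\,D\nu_g$ satisfies*

$$M_g=\text{const}+\frac L4\left(\frac{p(s_+)\gamma_+(g)}{s-s_+}-\frac{p(s_-)\gamma_-(g)}{s-s_-}\right).$$

*For I and II, $M_g(0)=\gamma_-(g)/4$. For III, $M_g(A)=m(g)$.*

*Proof.* The operator $D$ kills periods, and changing the sign of $\sqrt R$ negates each $P_j$. So $M_g$ is single-valued. At a finite point other than $s_\pm$, each $\nu_{P_j}$ is holomorphic modulo rational combinations of periods. Thus $M_g$ is holomorphic away from $s_\pm,s_*,\infty$.

At $s_*$ we have $h'=0$, so the rescaled curve is constant to first order. Hence

$$(\ell\nu_P)'(s_*)=\frac{\ell^3(X/\ell^2)'}{y}\Big|_{s_*},$$

which is a fixed multiple of $e(P)$. So $(\ell\nu_g)'(s_*)=0$, and (1) shows that $M_g$ is holomorphic at $s_*$.

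At infinity, $\nu_g$ is $s^{-1}$ times a holomorphic function, modulo solutions of $D$. In each pencil $p\sim cs^3$ and $q\sim cs$ with the same constant $c$. Hence $D\nu_g=O(1/s)$, and $M_g$ is bounded.

At $s_\pm$, equation (2) gives

$$M_g=-\frac{p\,\phi_\pm R'^2}{4R}+(\text{holomorphic}).$$

Liouville's theorem now gives the first formula.

For I and II we have $p=s+O(s^2)$. So $D(\gamma_-\sqrt s+\cdots)=\gamma_-/(4\sqrt s)+\cdots$, which gives $M_g(0)$.

For III, differentiation under the integral sign at $s=A$ gives

$$D\nu_P=2H\nu_P'+A\nu_P=\frac{2HX'}y+A\int_O^P\Big(1+\frac{2H}{X-A^2}\Big)\frac{dX}y .$$

On the curve $y^2=(X-A^2)^2(X-B^2)$ the last integral equals $-2(X-B^2)/y$. This gives $M_g(A)=m(g)$. ∎

Below, "f.p." denotes Hadamard's finite part. For our integrands it equals half of a contour integral around the interval. It therefore commutes with differentiation in $s_\pm$, and with series converging uniformly near the interval.

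**Lemma 4.** *If $e(g)=0$, then*

$$\mathrm{f.p.}\int_{s_-}^{s_+}\frac{fM_g}{\sqrt R}\,ds=-\frac N2\,w(g).$$

*Proof.* Put $J=p(f\nu_g'-f'\nu_g)$. Then $J'=fD\nu_g$ is the integrand. By Lemma 3, $J$ has no pole in the open interval, even if $s_*$ lies there.

At an endpoint, the term $\sqrt R\,\phi_\pm$ in (2) contributes only odd powers of $\sqrt{s-s_\pm}$ to $J$. A combination $\alpha\omega_1+\beta\omega_2$ contributes the constant $-N\beta$. The finite part is the difference of the constant terms at the two endpoints. ∎

**Lemma 5.**

(a) *We have $w(\bar P)=w(P)$. In particular, $w(P)=0$ if $X$ is real and $Y$ is purely imaginary.*

(b) *Let $P$ be real with $\gamma_\pm\neq0$, and suppose that $Y$ has no zero or pole in $(s_-,s_+)$. If $G$ has three real roots there, then*

$$w(P)=\tfrac12(\operatorname{sgn}\gamma_--\operatorname{sgn}\gamma_+).$$

*If $G$ has one real root there, $w(P)$ is twice this number.*

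*Proof.* (a) Conjugation preserves $\operatorname{Re}\nu$. In the special case $\bar P=-P$, so $w(P)=-w(P)$.

(b) With three real roots the lattice is rectangular, with real period $\omega$. A real point is killed by 2 exactly when $\beta\in\frac12\mathbb Z$. So $\beta$ stays between two consecutive elements of $\frac12\mathbb Z$. This persists across $s=A$ in Pencil III, because $\operatorname{Re}\nu_P(A)\ne0$. By (2), $\beta(s_\pm)$ is the lower of these two elements if $\gamma_\pm>0$, and the upper if $\gamma_\pm<0$.

With one real root the least real period is $2\omega$. The same argument applies with $\mathbb Z$ in place of $\frac12\mathbb Z$. ∎

### 2.4 A summation formula

For Pencils I and II write $f=\sum f_ns^n$ and

$$\mathcal S(\lambda)=\sum_{n\ge0}\binom{2n}n4^{-n}f_n\,(n+\lambda).$$

**Proposition 6.** *Suppose that $f$ has radius of convergence greater than 1, that $e(g)=0$, and that $\Gamma:=p(1)\gamma_+(g)\neq0$. Then*

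$$\mathcal S\Big(\frac12+\frac{\gamma_-(g)}{2\Gamma}\Big)=-\frac{N\,w(g)}{\Gamma\,\pi}.$$

*Proof.* By Lemma 3, $4M_g=\gamma_-+\Gamma-\Gamma/(1-s)$. The beta integral gives

$$\int_0^1\frac{s^n\,ds}{\sqrt R}=\pi\binom{2n}n4^{-n},\qquad
\mathrm{f.p.}\int_0^1\frac{s^n\,ds}{(1-s)\sqrt R}=-2n\pi\binom{2n}n4^{-n}.$$

Now integrate termwise in Lemma 4. ∎

It remains to exhibit sections. Each is verified by expanding $G(X,s)=RY^2$. Except where a separate argument is given, its invariants follow by substitution in (3)–(5) and from Lemma 5.

## 3. Proof of (U1)–(U7)

The inner coefficient of $U$ equals $(n+2k)!/(k!^3(n-k)!)$. So the inner sums have generating function

$$\sum_{k\ge0}\frac{(3k)!}{k!^3}\frac{z^k}{(1-xz)^{3k+1}}.$$

Setting $z=4ts$ shows that $U(t;x,\lambda)=\mathcal S(\lambda)$ for Pencil I with $a=4xt$ and $K=108t$.

If $(1-r)^3=27r/x$, then

$$\Delta=(1-\sigma/r)\,Q,\qquad Q=1-r(3-r)\sigma+r\sigma^2.$$

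| | U1 | U2 | U3 | U4 | U5 | U6 | U7 |
|---|---|---|---|---|---|---|---|
| $a$ | −3/5 | 8/15 | 3/4 | 1/2 | −5/16 | 7/40 | −1/5 |
| $K$ | 1/20 | 4/135 | −1/16 | −27/40 | 1/256 | 1/2560 | 8/5 |
| $r$ | 3/2 | 2/3 | 3/2 | 5/2 | 5/4 | 7/8 | −1 |
| $p(1)$ | −2023/100 | 27/775 | 1/32 | 2/5 | 9245/1536 | 4489/10800 | 16/75 |

The roots $\sigma$ of $Q$ have modulus $r^{-1/2}$ in the first six cases, and equal $2\pm\sqrt5$ in the last. So every root of $\Delta$ has $|s|>1$, and $f$ has radius of convergence greater than 1. On $(0,1]$ the cubic $G$ has three real roots if $K>0$, and one if $K<0$.

### 3.1 The five cases with $K>0$

There are three families of sections.

| | condition | $X$ | $Y$ | $k^2$ |
|---|---|---|---|---|
| $\mathcal A$ | $a=\frac{4r(1-r)}{4r-1}$ | $Q$ | $kX$ | $-4K/3$ |
| $\mathcal B$ | $a=\frac{r(r+2)}{4-r}$ | $Q/4$ | $kX$ | $(1-r)(r+2)^2/3$ |
| $\mathcal C$ | $a=\frac1{r(3-2r)}$ | $(\sigma-r)(\sigma-\frac1{4r})$ | $k(1-\sigma/r)$ | $-a(1+2r)^3/(48r)$ |

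The symbols $\mathcal A,\mathcal B,\mathcal C$ denote the formal multiples $kP$ of these sections.

The first section passes through the node $(1,0)$ at $s=0$, so we find $\gamma_-$ by doubling. Its tangent has slope $G_X/(2y)=m_0\sqrt s+\cdots$, where

$$km_0=a(2r^2-6r+5-1/r).$$

The tangent meets the curve again at $-2P$, where $X\to\frac14$ and $y\sim(k-\frac34m_0)\sqrt s$. Since $G_X(\frac14,0)=\frac34$, formula (3) gives $\gamma_-(P)=m_0-\frac43k$. Thus

$$\gamma_-(\mathcal A)=a(2r^2-6r+5-1/r)+16K/9.$$

We need one further section in each of the cases U1, U5 and U6:

$$P_1:\quad X=\frac{Q\,(1+2s)}{3s},\qquad Y=\frac{2Q\,(5+4s)}{45s^2};$$

$$P_5:\quad X=\frac{(s+4)(500s^2+1025s+324)}{5120\,s},\qquad Y=\frac{(s+4)(11664+10800s-2125s^2)}{81920\sqrt{15}\,s^2};$$

$$P_6:\quad X=\frac{(5-s)(2025+2480s-16s^2)}{25600\,s},\qquad Y=\frac{(5-s)(91125-55350s-8960s^2+4608s^3)}{409600\sqrt{15}\,s^2}.$$

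For $\mathcal A$, $Y$ is purely imaginary. For the other sections $Y>0$ on $(0,1)$, taking $k>0$. The invariants are as follows.

| case | element | $\gamma_-$ | $\gamma_+$ | $e$ | $w$ |
|---|---|---|---|---|---|
| U1 | $P_1$ | −3 | 20/17 | 7/2 | −1 |
| | $\mathcal A$ | 17/90 | −10/51 | −1/2 | 0 |
| U2 | $\mathcal B$ | 128/243 | −640/81 | 4/7 | 8/9 |
| | $\mathcal A$ | 316/1215 | −20/81 | 4/7 | 0 |
| U5 | $\sqrt{15}P_5$ | −40/3 | 352/43 | 192/7 | $-\sqrt{15}$ |
| | $\mathcal A$ | 71/1152 | −8/129 | −2/7 | 0 |
| U6 | $\sqrt{15}P_6$ | −32/3 | 1400/67 | −384/11 | $-\sqrt{15}$ |
| | $\mathcal A$ | 287/11520 | −5/201 | 2/11 | 0 |
| U7 | $\mathcal B$ | 4/9 | −5/3 | −8 | $\sqrt6/3$ |
| | $\mathcal C$ | 1/90 | −5/24 | 1/2 | $\sqrt{15}/60$ |

Each combination below has $e(g)=0$. Proposition 6 gives the last two columns, which prove the five identities.

| case | $g$ | $\gamma_-(g)$ | $\Gamma$ | $\lambda$ | $\pi\mathcal S(\lambda)$ |
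|---|---|---|---|---|---|
| U1 | $P_1+7\mathcal A$ | −151/90 | 119/30 | 103/357 | 30/119 |
| U2 | $\mathcal B-\mathcal A$ | 4/15 | −4/15 | 0 | 10/3 |
| U5 | $\sqrt{15}P_5+96\mathcal A$ | −89/12 | 215/16 | 289/1290 | $16\sqrt{15}/215$ |
| U6 | $\sqrt{15}P_6+192\mathcal A$ | −353/60 | 67/10 | 49/804 | $10\sqrt{15}/67$ |
| U7 | $\mathcal B+16\mathcal C$ | 28/45 | −16/15 | 5/24 | $(5\sqrt6+4\sqrt{15})/16$ |

### 3.2 Case U3

Here $\rho=(9+i\sqrt{15})/12$ is another root of $(1-r)^3=27r/x$, and $\rho(3-2\rho)=1/a$. Let $P$ be the section of the third family with $r=\rho$ and $k=c(1+2\rho)$, where

$$c=-\frac{\sqrt{8\sqrt{10}-25}+i\sqrt{8\sqrt{10}+25}}{32},\qquad c^2=\frac{-25+i\sqrt{15}}{512}.$$

This choice of sign gives $\operatorname{Re}k>0$. From (3) and (4),

$$\gamma_-(cP)=-\frac{(1+2\rho)^2}{24\rho},\qquad\gamma_+(cP)=\frac2{9\rho(1-\rho)^2},\qquad e(cP)=-\frac12.$$

Put $\delta=\rho-\bar\rho=i\sqrt{15}/6$ and $g=cP-\bar c\bar P$. Then $e(g)=0$, $\gamma_-(g)=-5\delta/48$ and $\Gamma=5\delta/32$.

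To find $w(P)$, let $S$ be the sum of $P$ and $\bar P$ under the group law. It is real, and $S(0)=O$. The $X$-coordinates of $P$ and $\bar P$ differ by $-5\delta\sigma/8$, so $S\ne O$ on $(0,1]$. Also $\gamma_-(S)=\frac{16}3\operatorname{Re}k>0$.

Thus the real logarithm of $S$ starts at 0 and then stays in $(0,2\omega)$. At $s=1$ it is a half-period, so it equals $\omega$. Hence $w(S)=2$ and $w(P)=w(\bar P)=1$.

Proposition 6 now gives $\lambda=\frac16$ and

$$\pi\mathcal S(\tfrac16)=-\frac{32(c-\bar c)}{5\delta}=\frac{12\sqrt{25+8\sqrt{10}}}{5\sqrt{15}},$$

which is (U3).

### 3.3 Case U4

Here $Q=1-\frac58s+\frac58s^2$. Each root $\mu$ of $10\mu^3=5\mu^2+1$ gives a section $P_\mu$:

$$X=\frac Qs\Big(6\mu^2+\frac{1-6\mu-15\mu^2}4s\Big),$$

$$Y=\frac{\sqrt2\,Q}{s^2}\Big(12\mu^3-\frac{90\mu^2+15\mu+9}{10}s+\frac{525\mu^2+210\mu+117}{160}s^2\Big).$$

Put $\eta=(10\mu^2+\mu-1)/4$, so that $5\eta^3-5\eta=2$. Then

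$$\gamma_-=-\frac1{\sqrt2\,\mu},\qquad\gamma_+=\frac{5\eta}{\sqrt2},\qquad e=\frac{10}{3\sqrt2}\Big(\eta-\frac1\mu\Big).$$

Summing over the three roots gives $\sum1/\mu=\sum\eta=0$ and $\sum\eta^2=\sum\eta/\mu=2$.

Let $\mu_1\approx0.7026$ be the real root, with $\eta_1\approx1.1597$. The last quadratic factor of $Y$ then has negative discriminant. Lemma 5(b) gives $w(P_{\mu_1})=-2$.

The combination $\sum P_\mu$ has $e=\gamma_\pm=0$, so Lemmas 3 and 4 give $\sum w(P_\mu)=0$. By Lemma 5(a), both nonreal sections therefore have $w=1$.

For $g=\sum\eta P_\mu$ we obtain

$$e(g)=0,\qquad\gamma_-(g)=-\sqrt2,\qquad\Gamma=2\sqrt2,\qquad w(g)=-3\eta_1.$$

Thus $\pi\mathcal S(\frac14)=3\sqrt2\,\eta_1/4$.

Finally let $\xi=\sqrt[6]{145+30\sqrt6}/\sqrt5$. Then $\xi^6+\xi^{-6}=58/25$, so $\xi^3+\xi^{-3}=6\sqrt3/5$. Hence $(\xi+\xi^{-1})/\sqrt3$ is the unique real root $\eta_1$ of $5\eta^3-5\eta=2$. Substituting this gives (U4).

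## 4. Proof of (V1) and (V2)

We use the classical reduction of Appell's function $F_3$ [D, §16.16]:

$$\sum_{k,l\ge0}\frac{(\frac12)_k^2(\frac12)_l^2}{(k+l)!\,k!\,l!}\,u^kv^l=F(u+v-uv).$$

It shows that $V(t;x,\lambda)=\mathcal S(\lambda)$ for Pencil II with $u=64t$ and $v=64xt$. The radius of convergence of $f$ exceeds 1 when $|u|,|v|<1$.

If $v=1-4u$ and $0<u<\frac12$, there is a section $P_0$ with

$$X=(1-2us)^2,\qquad Y=2\sqrt u\,(1-2us)(1-us).$$

Indeed, $1-X=4us(1-us)$ and $X-h=(1-s)(1-us)$. Its invariants are

$$(\gamma_-,\gamma_+,e,w)=\Big(-4\sqrt u,\ \frac1{\sqrt u\,(1-2u)},\ -\frac{4v\sqrt u}{v-u},\ -1\Big).\tag{6}$$

**Case V1.** Here $(u,v)=(\frac19,\frac59)$ and $p(1)=\frac{392}{891}$. The invariants (6) are $(-\frac43,\frac{27}7,-\frac53,-1)$. A second section $P$ is

$$X=-\frac{(1-s)(6-s)^2}{8s},\qquad Y=\frac{(6-s)(9-s)(2-s)(18-11s)}{144\sqrt2\,s^2}.$$

The invariants of $P/\sqrt2$ are $(\frac23,-\frac{45}{14},-\frac53,\frac1{\sqrt2})$. So $g=P_0-P/\sqrt2$ has

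$$e=0,\qquad\gamma_-=-2,\qquad\Gamma=\tfrac{28}9,\qquad w=-1-\tfrac1{\sqrt2}.$$

Proposition 6 with $N=2$ gives (V1).

**Case V2.** Here $(u,v)=(\frac19,-\frac{25}{144})$ and $p(1)=\frac{4732}{2511}$. Take

$$P:\quad X=-\frac{(81-25s)(9-5s)^2}{20736\,s},\qquad Y=\frac{(81-25s)(9-s)(9-5s)(27+25s)}{995328\,s^2};$$

$$\tilde P:\quad X=\frac{(3-s)^2}{4s},\qquad Y=\frac{i(3-s)(9-s)(18-5s)}{144s^2}.$$

Their invariants are $(\frac{32}9,-\frac{54}{13},\frac{640}{369},1)$ and $(\frac{4i}3,-\frac{36i}{13},\frac{280i}{123},0)$. So $g=P+\frac{16i}{21}\tilde P$ has

$$e=0,\qquad\gamma_-=\tfrac{160}{63},\qquad\Gamma=-\tfrac{104}{27},\qquad w=1.$$

Hence $\pi\mathcal S(\frac{31}{182})=\frac{27}{52}=\frac{189}{364}$. This completes the proof of Theorem 1. ∎

## 5. Proof of (VII2) and (VII7)

Put $\alpha_\pm=b\pm2\sqrt c$ and $d=b^2-4c$. Then

$$T_n=\frac1\pi\int_{\alpha_-}^{\alpha_+}\frac{\xi^n\,d\xi}{\sqrt{(\xi-\alpha_-)(\alpha_+-\xi)}},\qquad
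\sum_{n\ge0} T_nz^n=\frac1{\sqrt{(1-\alpha_-z)(1-\alpha_+z)}}.$$

Combining these expresses $\sum T_n^2z^n$ as a complete elliptic integral. Its Legendre form is the classical formula

$$\Phi(\sigma):=\sum_{n\ge0}T_n^2\Big(\frac\sigma d\Big)^n=\frac1{1-\sigma}F\Big(\frac{16c\,\sigma}{d(1-\sigma)^2}\Big).\tag{7}$$

Let $M>4\alpha_+^2$ and $\tau=4d/M$. Average $\Phi$ against the arcsine distribution between $0$ and $\tau$, and substitute $\sigma=\tau s/(1-\tau+\tau s)$. This gives

$$\sum_n\binom{2n}n\frac{T_n^2}{M^n}=(1-\tau)^{-1/2}\sum_n\binom{2n}n4^{-n}f_n,$$

where $f$ belongs to Pencil II with $\{u,v\}=\{\pm16\sqrt c\,\alpha_\pm/(M-4d)\}$. The coefficient $f_n$ is homogeneous of degree $n$ in $(u,v)$. Applying $\lambda-M\partial_M$ therefore yields

$$\sum_n(n+\lambda)\binom{2n}n\frac{T_n^2}{M^n}=(1-\tau)^{-3/2}\,\mathcal S\Big((1-\tau)\lambda+\frac\tau2\Big).\tag{8}$$

**Case VII2.** Here $\tau=-\frac5{49}$ and $\{u,v\}=\{\frac19,\frac59\}$. For $\lambda=\frac5{24}$ the argument of $\mathcal S$ in (8) is $\frac5{28}$. So (VII2) follows from (V1).

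**Case VII7.** Here $\tau=\frac{3025}{47089}$, $u=\frac{121}{459}$ and $v=-\frac{25}{459}=1-4u$. Thus $P_0$ is available.

Put $z=s/17$, so that $h=z(2592+3025z)/729$. Define

$$\varphi=27+31z,\qquad\psi=81+254z+301z^2,$$

$$Z_\pm=\psi^2\pm8z(1-17z)\varphi^2,\qquad\Pi=23328(1-17z)\varphi^2\psi^2,$$

$$E=1633689+6455700z+7692934z^2+4633524z^3+2205225z^4.$$

A second section $P$ is

$$X=\frac{(2592+3025z)Z_+^2}{\Pi},\qquad Y=\frac{i(2592+3025z)Z_+Z_-E}{108\sqrt{34}\,(1-17z)\varphi\psi\,\Pi}.$$

Indeed, $X-h=(2592+3025z)Z_-^2/\Pi$ and $X-1=zE^2/\Pi$. We have $w(P)=0$, and (3) gives

$$\gamma_-(P)=-\frac{83i}{6\sqrt{34}},\qquad\gamma_+(P)=\frac{9180\sqrt{34}\,i}{31031}.$$

At $s_*$, where $z=-1296/3025$, logarithmic differentiation gives

$$e(P)=\frac{108\sqrt{34}\,i}{17}\cdot\frac{2187-73683z-187255z^2-729z^3}{zE}=-\frac{715\sqrt{34}\,i}{876}.$$

Take $g=u^{-1/2}P_0+\frac{60\sqrt{34}\,i}{2431}P$. Using (6) and $p(1)=62062^2/(459^2\cdot25057)$, we find

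$$e=0,\qquad\gamma_-=-\frac{8894}{2431},\qquad\Gamma=\frac{868}{153},\qquad w=-\frac{3\sqrt{51}}{11}.$$

Proposition 6 gives

$$\mathcal S\Big(\frac{22039}{124124}\Big)=\frac{459\sqrt{51}}{4774\,\pi}.$$

Equation (8) with $\lambda=435257/2800512$ and $(1-\tau)^{-1/2}=217/(36\sqrt{34})$ now gives (VII7).

## 6. Proof of (VI1)–(VI3)

Consider $\sum T_n(b,c)^3/M^n$. In all three cases $\alpha_+^3<|M|$, so the series converges geometrically. Use Pencil III with $A=\sqrt c$ and $B=b/2$.

Let $\sigma_-<\sigma_+$ be the two numbers $d\alpha_\pm/M$, and put $s_\pm=A(1+\sigma_\pm)/(1-\sigma_\pm)$. The values of $(A,B,s_-,s_+)$ are

$$\text{VI1: }(11,5,7,13),\qquad\text{VI2: }(21,11,19,29),\qquad\text{VI3: }(95,31,67,193).$$

Write $u_\pm(g)=\gamma_\pm(g)(s_\pm^2-B^2)/s_\pm$.

**Proposition 7.** *If $e(g)=0$ and $u_\pm(g)=\pm1$, then*

$$\sum_{n\ge0}\big(LA(n+1)+m(g)\big)\frac{T_n^3}{M^n}=-\frac{\sqrt{H(s_-+A)(s_++A)}}{A\pi}\,w(g).$$

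*Proof.* Average (7) against the arcsine distribution on $[\sigma_-,\sigma_+]$, and substitute $\sigma=(s-A)/(s+A)$. This gives

$$\sum_n\frac{T_n^3}{M^n}=\frac C\pi\int_{s_-}^{s_+}\frac{f\,ds}{\sqrt R},\qquad C=\frac{\sqrt{(s_-+A)(s_++A)}}{2A}.$$

The function $f$ does not depend on $M$, and $-M\partial_Ms_\pm=(s_\pm^2-A^2)/(2A)$. Hence

$$\sum_n(n+\lambda)\frac{T_n^3}{M^n}=\frac C\pi\,\mathrm{f.p.}\!\int_{s_-}^{s_+}\frac f{\sqrt R}\left[\lambda+\sum_\pm\Big(\frac{s_\pm-A}{4A}+\frac{s_\pm^2-A^2}{4A(s-s_\pm)}\Big)\right]ds.$$

By Lemma 3, the bracket differs from $M_g/(LA)$ by a constant. At $s=A$ the bracket equals $\lambda-1$. So the two agree when $\lambda=1+m(g)/(LA)$. Now apply Lemma 4 with $N=4\sqrt H$. ∎

For (VI3) we need the section $P^*$ given by

$$X^*=961+\frac{3136(s-31)(s+59)^2}{(193-s)(s-25)^2},$$

$$Y^*=\frac{448\sqrt7\,(s-31)(s+59)(5s-209)(s^2-106s-2679)}{(193-s)^2(s-25)^3}.$$

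It is a section because

$$X^*-95^2=\frac{448(s-67)(5s-209)^2}{(193-s)(s-25)^2},\qquad X^*-s^2=\frac{(s-31)(s^2-106s-2679)^2}{(193-s)(s-25)^2}.$$

Formula (3) gives $\gamma_\pm(P^*)=-\sqrt7/15876$.

We compute $w(P^*)$ directly. The section lies on the unbounded real component. It starts at the finite 2-torsion point of that component and ends at $O$. In between, $Y^*$ has no pole and one simple zero, at $s=53+28\sqrt7$. There $P^*$ crosses the finite 2-torsion point again.

Normalize $\beta(s_-)=\frac12$. Since $\gamma_-<0$, $\beta$ first lies below $\frac12$. It crosses $\frac12$ once and ends at 1. So $w(P^*)=1$.

Lemma 5(b) applies to all the other sections in the table below. The columns $u_-,u_+,e,m$ refer to the weighted element $c_jP_j$.

| case | $X$ | $Y$ | $c_j$ | $u_-$ | $u_+$ | $e$ | $m$ | $w(P_j)$ |
|---|---|---|---|---|---|---|---|---|
| VI1 | $77-4s$ | $-4(s+11)$ | −15/4 | −15/14 | 15/26 | −15/44 | −885/22 | 1 |
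| | $12s-35$ | $12(s-5)$ | −5/4 | 5/42 | 15/26 | 1/4 | −25/2 | 0 |
| | $25+\frac23(s-1)^2$ | $\frac{2(s-1)(s+11)}{3\sqrt3}$ | $\frac{\sqrt3}6$ | −1/21 | −2/13 | 1/11 | 41/11 | 0 |
| VI2 | $121+\frac45(s+1)^2$ | $\frac{4(s+1)(s+21)}{5\sqrt5}$ | $\frac{7\sqrt5}6$ | 14/19 | 7/29 | 5/9 | 445/9 | 0 |
| | $441-\frac45(s-9)^2$ | $\frac{12(s-9)(s+11)}{5\sqrt5}$ | $\frac{11\sqrt5}6$ | −33/19 | 22/29 | −5/9 | −1870/9 | −1 |
| VI3 | $6365-28s$ | $-28(s+95)$ | −195/4 | −195/134 | 195/386 | −39/76 | −338793/38 | 1 |
| | $36s+2077$ | $36(s+31)$ | −65/4 | 455/1206 | 585/2702 | −65/124 | 2015/2 | 0 |
| | $X^*$ | $Y^*$ | $-\frac{47}{2\sqrt7}$ | 47/603 | 376/1351 | 611/589 | −11797/19 | 1 |

In each case $g=\sum c_jP_j$ has $(u_-,u_+,e)=(-1,1,0)$. The values of $m(g)$ are $-49$, $-475/3$ and $-8529$. Proposition 7 gives, respectively,

$$\sum_n(66n+17)\frac{T_n^3}{M^n}=\frac{144\sqrt2}{11\pi}\cdot\frac{15}4,$$

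$$\frac53\sum_n(126n+31)\frac{T_n^3}{M^n}=\frac{800}{21\pi}\cdot\frac{11\sqrt5}6,$$

$$3\sum_n(3990n+1147)\frac{T_n^3}{M^n}=\frac{5184\sqrt{14}}{95\pi}\Big(\frac{195}4+\frac{47}{2\sqrt7}\Big).$$

These are (VI1), (VI2) and (VI3). This completes the proof of Theorem 2. ∎

## References

- [C] *Series for 1/π arising from Cauchy product*, arXiv:2604.03327.
- [CWZ] S. Cooper, J. G. Wan, W. Zudilin, *Holonomic alchemy and series for 1/π*, Springer Proc. Math. Stat. 221 (2017), 179–205.
- [D] *NIST Digital Library of Mathematical Functions*, Chapter 16.
- [HSZ] M. van Hoeij, D. van Straten, W. Zudilin, *A hyperelliptic saga on a generating function of the squares of Legendre polynomials*, arXiv:2306.04921.
- [HTY] M. van Hoeij, W.-L. Tsai, D. Ye, *The modularity of Z.-W. Sun's conjectural formulas for 1/π*, arXiv:2410.19289.
- [M] Yu. I. Manin, *Rational points of algebraic curves over function fields*, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963), 1395–1440.
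- [RS] M. Rogers, A. Straub, *A solution of Sun's \$520 challenge concerning 520/π*, arXiv:1210.2373.
- [S1] Z.-W. Sun, *List of conjectural series for powers of π and other constants*, arXiv:1102.5649.
- [S2] Z.-W. Sun, *New series for powers of π and related congruences*, Electron. Res. Arch. 28 (2020), 1273–1342.
- [Sh] T. Shioda, *On the Mordell–Weil lattices*, Comment. Math. Univ. St. Pauli 39 (1990), 211–240.
- [Si] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.
- [W] J. G. Wan, *Series for 1/π using Legendre's relation*, Integral Transforms Spec. Funct. 25 (2014), 1–14.
- [WY] L. Wang, Y. Yang, *Ramanujan-type 1/π-series from bimodular forms*, Ramanujan J. 59 (2022), 831–882.
- [Z] W. Zudilin, *A generating function of the squares of Legendre polynomials*, Bull. Aust. Math. Soc. 89 (2014), 125–131.
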